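\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gD}{\Delta}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\tf}{\mathrm{F}}

\begin{document}

\title[The size of the critical point shift]{The size of the critical point shift\\ beyond regular variation and beyond marginal relevance}
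\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-replica computation predicts a value $\gD(\gb)$ for the shift $h_c(\gb)$ of the critical point of a disordered pinning model. We study the accuracy of this prediction. When the intersection of two replicas is persistent, we prove that $h_c(\gb)\ge c\gD(\gb)$ under a one-sided form of the Harris condition, which includes the marginal case and requires no regular variation. A matching upper bound holds for Gaussian disorder, and for general disorder under a mild further condition. If the Harris condition is replaced by the existence of a moment of some positive order, we prove that $h_c(\gb)\ge\gD(\gep\gb)^{1+C\gep^2}$, and that the order $\gep^2$ cannot be improved. We also treat the marginal laws $K(n)\sim a(\log n)^bn^{-3/2}$ with $b>1/2$, for which the shift starts at a positive threshold $\gb_2$. For $b<1$ the prediction gives the exact asymptotics of $\log h_c(\gb)$ at the threshold. For $b>1$ it can fail: under an explicit entropy condition, $|\log h_c(\gb)|$ is of order $|\log(\gb-\gb_2)|/(\gb-\gb_2)$.
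\\[4pt]
2020 \textit{Mathematics Subject Classification: 82B44, 60K35, 60K05, 82B27}
\\[4pt]
\textit{Keywords: Pinning Models, Critical Point Shift, Harris Criterion, Marginal Disorder}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Disorder relevance and the size of the shift}
One measure of the effect of disorder on a pinning model is the distance between the quenched and the annealed critical points. The Harris criterion \cite{Ha} suggests that this distance is positive at weak disorder when the free energy exponent of the pure model is smaller than $2$. For the marginal exponent $2$, Derrida, Hakim and Vannimenus \cite{DHV} predicted a shift of size $\exp(-c/\gb^2)$, where $\gb$ is the disorder strength. Giacomin, Lacoin and Toninelli \cite{GLT2} proved the lower bound $\exp(-c_r/\gb^r)$ for every $r>2$, for a class of regularly varying inter-arrival laws. Berger and Lacoin \cite{BL} later reached $r=2$, with the right constant.

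The argument of \cite{DHV} uses only the second moment of the partition function, so it makes a prediction for every inter-arrival law and every $\gb$. We ask how far this prediction is correct, and extend the main theorem of \cite{GLT2} in three directions.
\begin{enumerate}
\item We obtain the predicted shift up to a multiplicative constant, with regular variation replaced by a one-sided condition on the truncated mean.
\item We allow logarithmic corrections so large that the shift starts only at a positive $\gb$. Here the validity of the prediction depends on the power of the logarithm.
\item For laws with no regularity at all, we find how much can be lost with respect to the prediction.
\end{enumerate}

\subsection{The model and some basic facts}
Let $\tau=\{\tau_0=0,\tau_1,\ldots\}$ be a renewal process with law $\bP$. Its inter-arrival law $K(n):=\bP(\tau_1=n)$ is any aperiodic probability on $\N=\{1,2,\ldots\}$. Set $u(n):=\bP(n\in\tau)$ and, for real $x>0$,
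\[
U(x):=\sum_{0\le n\le x}u(n),\qquad \chi(x):=\sum_{1\le n\le x}u(n)^2,\qquad m(x):=\bE[\tau_1\wedge x].
\]
The intersection of two independent copies of $\tau$ is persistent if and only if $\chi:=\chi(\infty)$ is infinite. For every $K$ one has \cite[Lemma 1]{Er}
\begin{equation}\label{eq:Er}
x/m(x)\le U(x)\le 2x/m(x).
\end{equation}
In particular $U(\gl x)\le2\gl U(x)$ for $\gl\ge1$, and $\bP(\tau_1>x)\le 2/U(x)$.

The charges $\go_1,\go_2,\ldots$ are IID under $\bbP$, with mean $0$, variance $1$ and all exponential moments finite. We write $\theta$ for the shift on $\go$, and
\[
\xi_n:=e^{\gb\go_n}/\bbE[e^{\gb\go_1}],\qquad \eta_n:=\xi_n-1,\qquad \gs^2=\gs_\gb^2:=\bbE[\eta_1^2].
\]
The function $\gs_\gb$ is increasing, and $\gs_\gb\sim\gb$ as $\gb\searrow0$. The partition function and the free energy are
\[
Z_N=Z_N^h:=\bE\Big[\prod_{n\in\tau\cap[1,N]}e^h\xi_n\,;\,N\in\tau\Big],\qquad
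\tf(\gb,h):=\lim_{N\to\infty}\frac1N\bbE\log Z_N .
\]
By superadditivity the limit exists, and it is also the almost sure limit of $N^{-1}\log Z_N$ (see \cite[Ch.~4]{Gi}; aperiodicity gives $Z_N>0$ for large $N$). The critical point is $h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}$. One has $h_c(0)=0\le h_c(\gb)$, so $h_c(\gb)$ is the shift.

For $h\ge0$ the pure free energy $\tf(h):=\tf(0,h)$ solves $\bE[e^{-\tf(h)\tau_1}]=e^{-h}$. With \eqref{eq:Er} this gives
\begin{equation}\label{eq:pure}
h\asymp 1/U(1/\tf(h)),\qquad h\in(0,1].
\end{equation}
Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $K$ and on the law of $\go_1$.

\subsection{The two-replica prediction and the Harris criterion}
The mean overlap of two replicas within a pure correlation length is
\[
D(h):=\sum_{n\ge1}u(n)^2e^{-2n\tf(h)} .
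\]
The reasoning of \cite{DHV} is that disorder takes over when $\gs^2D(h)$ reaches $1$. The predicted shift is therefore
\begin{equation}\label{eq:Delta}
\gD(\gb):=\inf\{h\ge0:\ \gs_\gb^2D(h)\le1\}.
\end{equation}
It is positive exactly when $\gs_\gb^2\chi>1$. In that case $N_\gb:=1/\tf(\gD(\gb))$ satisfies
\begin{equation}\label{eq:Nb}
\gs_\gb^2\sum_{n\ge1}u(n)^2e^{-2n/N_\gb}=1,\qquad\text{and}\qquad \gD(\gb)\asymp 1/U(N_\gb)\ \text{ if }\gD(\gb)\le1 .
\end{equation}

By \eqref{eq:Er} and \eqref{eq:pure}, a pure exponent at most $2$ corresponds to $m(x)$ growing no faster than $\sqrt x$. We use the following form of this condition:
\begin{equation}\label{eq:H}\tag{H}
\sup_{\gl\ge1}\ \limsup_{x\to\infty}\frac{m(\gl x)}{\sqrt\gl\, m(x)}<\infty .
\end{equation}
It holds if $\tau_1$ has finite mean. It also holds if $\bP(\tau_1>n)\asymp L(n)n^{-\alpha}$, with $\alpha\ge1/2$ and $L$ slowly varying. It allows the local tail exponent to oscillate in $[1/2,\infty)$, and it allows sparse laws such as $K(4^j)=2^{-j-1}$, $j\ge0$.

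\subsection{Earlier rigorous results}
The works we now recall assume that
\begin{equation}\label{eq:RV}
K(n)=L(n)n^{-1-\alpha},\qquad L>0\text{ slowly varying}.
\end{equation}
Second moment upper bounds on the shift are in \cite{Al,To}. For $\alpha>1/2$, lower bounds are in \cite{DGLT,AZ1}, and exact asymptotics are in \cite{BCPSZ} for $\alpha>1$ and in \cite{CTT} for $\alpha<1$.

For $\alpha=1/2$ and $L$ asymptotically constant, positivity of the shift was first proved in \cite{GLT1}. The main theorem of \cite{GLT2} assumes $L(x)=o((\log x)^{1/2-\gep})$. When $L(x)\sim a(\log x)^b$ with $b<1/2$, it gives $h_c(\gb)\ge\exp(-c_r\gb^{-r})$ for each $r>2/(1-2b)$.

The closest work to ours is \cite{BL}. There it is proved, under \eqref{eq:RV}, that the shift is positive for all $\gb>0$ if and only if $\chi=\infty$. It is also proved that $\gb^2\log h_c(\gb)\to-2\pi^2a^2$ when $\alpha=1/2$ and $L\to a$, with related bounds for general $L$. These estimates concern $\gb\searrow0$ and are on the logarithmic scale.

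For directed polymers, sharp free energy estimates in the marginal dimension are in \cite{BCT,BN}. Junk and Lacoin \cite{JL} prove very strong disorder at all temperatures for every walk that has a moment of positive order and whose two replicas meet infinitely often.

\subsection{The main results}

\begin{theorem}\label{th:main}
Assume \eqref{eq:H} and $\chi=\infty$. There is $c>0$ such that $h_c(\gb)\ge c\,\gD(\gb)$ for all small $\gb$.
\end{theorem}

This should be compared with the following upper bounds, which use neither \eqref{eq:H} nor $\chi=\infty$.

\begin{proposition}\label{th:upper}
\begin{itemize}
\item[(i)] If $\sum_nK(n)^\gamma=\infty$ with $\gamma\in(0,1)$, then $h_c(\gb)\le\frac{2-\gamma}{\gamma}\gD(\gb)$ for all $\gb>0$.
\item[(ii)] If $\go_1$ is Gaussian, then $h_c(\gb)\le2\gD(\gb)$ for all $\gb>0$.
\item[(iii)] In every case, given $\gep\in(0,1]$, we have $h_c(\gb)\le\frac4\gep\gD((1+\gep)\gb)$ for small $\gb$.
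\end{itemize}
\end{proposition}

So in the setting of Theorem~\ref{th:main} we have $h_c(\gb)\asymp\gD(\gb)\asymp m(N_\gb)/N_\gb$ whenever (i) or (ii) applies, or $\gD(2\gb)=O(\gD(\gb))$. Part (i) applies to all the laws \eqref{eq:RV}. For instance, for the returns of the simple random walk (with time divided by two) one has $u(n)^2=1/(\pi n)+O(n^{-2})$, and we get $h_c(\gb)\asymp\exp(-\pi/(2\gs_\gb^2))$.

For marginal laws with $L(x)\sim a(\log x)^b$, Theorem~\ref{th:main} covers $b\le1/2$. The next result deals with the remaining values of $b$, for which $\chi<\infty$.

\begin{theorem}\label{th:term}
Assume \eqref{eq:RV} with $\alpha=1/2$ and $L(x)\sim a(\log x)^b$, $b>1/2$. Suppose that $\gs^2_{\gb_2}\chi=1$ for some $\gb_2$. Then $h_c(\gb)=0$ for $\gb\le\gb_2$. Set $\kappa:=4\pi^2a^2(2b-1)\chi$ and $\gd:=\gs_\gb^2\chi-1$. As $\gb\searrow\gb_2$ we have $\gd\asymp\gb-\gb_2$ and $\log\gD(\gb)\sim-\frac12(\kappa\gd)^{-1/(2b-1)}$, and the following hold.
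\begin{itemize}
\item[(i)] If $b<1$, then $\log h_c(\gb)\sim-\frac12(\kappa\gd)^{-1/(2b-1)}$.
\item[(ii)] If $b\ge1$, then $h_c(\gb)\ge\exp(-C\gd^{-1}\log(1/\gd))$.
\item[(iii)] If $b>1$ and if, at $\gb=\gb_2$,
\begin{equation}\label{eq:E}
\gs^{-2}\,\bbE\big[\eta_1^2\log|\eta_1|\big]>\log2+\chi^{-1}\sum_{n\ge1}u(n)^2\log(1/u(n)),
\end{equation}
then $h_c(\gb)\le\exp(-c\,\gd^{-1}\log(1/\gd))$. In particular $\log h_c(\gb)/\log\gD(\gb)\to\infty$.
\end{itemize}
\end{theorem}

The sum in \eqref{eq:E} is finite when $b>1$. For each such $K$, condition \eqref{eq:E} holds for some two-valued disorder: let $\eta_1$ take the values $M$ and $-1/(\chi M)$ at $\gb_2$, with $M$ large.

Finally we drop \eqref{eq:H}.

\begin{theorem}\label{th:gen}
\begin{itemize}
\item[(i)] Assume $\chi=\infty$ and $\bE[\tau_1^a]<\infty$ for some $a>0$. There is $C$ such that, for each $\gep\in(0,1/C]$ and all small $\gb$,
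\[
h_c(\gb)\ge\gD(\gep\gb)^{1+C\gep^2}.
\]
\item[(ii)] For every law of $\go_1$ there are $c>0$ and a non-increasing $K$, satisfying the assumptions of (i), such that for each $\gep\in(0,1]$
\[
h_c(\gb)\le\gD(\gep\gb)^{1+c\gep^2}\quad\text{along a sequence }\gb\searrow0 .
\]
\end{itemize}
\end{theorem}

\begin{rem}\rm
Theorems~\ref{th:term}(iii) and \ref{th:gen}(ii) show that neither hypothesis of Theorem~\ref{th:main} can be deleted, even on the logarithmic scale. Two points are not settled here. One is the bound $h_c\le C\gD$ in the cases not covered by Proposition~\ref{th:upper}. The other is the order of $\log h_c$ in Theorem~\ref{th:term} when $b=1$, or when $b>1$ and \eqref{eq:E} fails.
\end{rem}

Section~\ref{sec:cg} derives Theorem~\ref{th:main} from two lemmas, which are proved in Sections~\ref{sec:ren} and \ref{sec:q}. Sections~\ref{sec:up}, \ref{sec:term} and \ref{sec:gen} contain the proofs of Proposition~\ref{th:upper}, Theorem~\ref{th:term} and Theorem~\ref{th:gen}.

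\section{Coarse graining and change of measure}\label{sec:cg}

We assume \eqref{eq:H} in Sections~\ref{sec:cg}--\ref{sec:q}. The general scheme, with fractional moments and a many-body potential, is that of \cite{GLT2}. Letting the number of bodies diverge is an idea of \cite{BL}, and a potential built from a truncated chaos expansion appears in \cite{BCT}. The main difference is that we have no pointwise estimate on $K$ or $u$. An $\ell^3$ estimate takes its place.

\subsection{Consequences of the Harris condition}
Set $d(x):=U(x)^2/x$. By \eqref{eq:Er} and \eqref{eq:H} there is $c_H>0$ such that
\begin{equation}\label{eq:cH}
\liminf_{x\to\infty}d(\gl x)/d(x)\ge c_H\qquad\text{for every }\gl\ge1 .
\end{equation}

\begin{lemma}\label{th:ren}
For $y\ge x\ge1$,
\begin{gather}
U(y)\ge c\,(y/x)^{2/5}U(x),\label{eq:grow}\\
\sum_{x\le j\le8x}u(j)^3\le C\,U(x)^3x^{-2},\label{eq:l3}\\
\sum_{j\ge1}j\,u(j)^2e^{-j/x}\le C\,U(x)^2.\label{eq:l2}
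\end{gather}
Moreover, for every $A>0$ there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:incr}
\chi(\Lambda y)-\chi(y)\ge A\,d(y)\qquad\text{for all large }y.
\end{equation}
\end{lemma}

\subsection{The fractional moment bound}
Let $\bP_x$ be the law of the renewal started at $x$. Let $\hP_x$ be the law of the pair $(\tau,\go)$ obtained as follows. First $\tau$ is drawn from $\bP_x$. Given $\tau$ the charges are independent, and the law of $\go_n$ is tilted by the density $\xi_n$ if $n\in\tau$ and is unchanged otherwise.

\begin{proposition}\label{th:cg}
There is $\gep_0>0$, depending only on $K$, with the following property. Suppose that an event $\cA$, determined by $\go_1,\ldots,\go_{2N}$, satisfies $\bbP(\cA)\le\gep_0$ and $\hP_x(\cA^c)\le\gep_0$ for $x=1,\ldots,N$. Then $h_c(\gb)\ge1/(80U(2N))$.
\end{proposition}

\begin{proof}
Let $h:=1/(80U(2N))$ and $\cN:=|\tau\cap[1,2N]|$. The renewal property gives $\bE_x[\cN^j]\le j!\,U(2N)^j$, so $\bE_x[e^{40h\cN}]\le2$.

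Let $B_i:=((i-1)N,iN]$ and fix a system size $M$. We associate to $\tau\cap[1,M]$ a sequence $\cI=(i_1,\ldots,i_l)$. The block $B_{i_1}$ is the first one visited, and $B_{i_{j+1}}$ is the first one visited to the right of $B_{i_j}\cup B_{i_j+1}$. Split $Z_M=\sum_\cI Z_\cI$ accordingly, and set
\[
g:=\ind_{\cA^c}+\gep_0^{1/4}\ind_\cA,\qquad g_\cI:=\prod_{j<l}g\circ\theta^{(i_j-1)N}.
\]
The factors of $g_\cI$ are independent and $\bbE[g^{-4}]\le2$. By H\"older's inequality,
\[
\bbE[Z_\cI^{4/5}]\le2^{l-1}\,\bbE[g_\cI Z_\cI]^{4/5}.
\]
For $r\ge2$ let $E_r$ be the event that the first point of $\tau$ after $2N$ lies in $B_{r+1}$. The Markov property at the first point of each $B_{i_j}$ gives
\[
\bbE[g_\cI Z_\cI]\le2\,\bP(\tau_1\in B_{i_1})\prod_{j<l}w(i_{j+1}-i_j),\qquad
w(r):=\max_{1\le x\le N}\hE_x[g\,e^{h\cN};E_r].
\]
Put $\pi(r):=\max_{1\le x\le N}\bP_x(E_r)$. Since $\hE_x[g^{40}]\le2\gep_0$, H\"older's inequality yields $w(r)\le(4\gep_0)^{1/40}\pi(r)^{19/20}$. Hence $w(r)^{4/5}\le(4\gep_0)^{1/50}\pi(r)^{3/4}$.

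Decomposing on the last point in $[1,2N]$, we find
\[
\pi(r)\le U(2N)\,\bP\big((r-2)N<\tau_1\le(r+1)N\big).
\]
So $\sum_{r\ge R}\pi(r)\le6U(2N)/U(RN/2)\le CR^{-2/5}$ for $R\ge4$, by \eqref{eq:grow}. By concavity $\sum_{R\le r<2R}\pi(r)^{3/4}\le CR^{-1/20}$, and therefore $\sum_r\pi(r)^{3/4}\le C$. In the same way $\sum_i\bP(\tau_1\in B_i)^{4/5}<\infty$.

Choose $\gep_0$ so small that $\sum_rw(r)^{4/5}\le1/4$. Then $\bbE[Z_M^{4/5}]\le\sum_\cI\bbE[Z_\cI^{4/5}]$ is bounded in $M$, and Jensen's inequality gives $\tf(\gb,h)\le0$.
\end{proof}

\subsection{The many-body potential}
For a finite set $I=\{i_1<\dots<i_r\}$ and a function $v$, write $v[I]:=\prod_{j=2}^rv(i_j-i_{j-1})$ and $\eta_I:=\prod_{i\in I}\eta_i$. Fix $q\in\N$, an even integer $n$, and a summable function $v\not\equiv0$ on $\N$ with $0\le v\le u$. Set
\[
X:=\sum_{I\subset[1,n],\ 1\le|I|\le q}v[I]\,\eta_I,\qquad
\vartheta:=\gs^2\sum_{j\ge1}u(j)v(j),\qquad S:=\gs^2\sum_{j=0}^{q-1}\vartheta^j .
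\]
Then $\bbE X=0$ and $\bbE[X^2]\le nS$. We require that
\begin{equation}\label{eq:fit}
q\,\vartheta^{-1}\gs^2\sum_{j\ge1}j\,u(j)v(j)\le n/4 .
\end{equation}
By Markov's inequality, $q$ independent steps with law $\gs^2uv/\vartheta$ then add up to at most $n/2$ with probability at least $1/2$.

Under $\hP_y$, and given $\tau$, the variable $\eta_i$ has mean $\gs^2\ind_{i\in\tau}$ and second moment $\gs^2+\mu_3\ind_{i\in\tau}$, where $\mu_3:=\bbE[\eta_1^3]$. Keeping only the sets with $\min I\le n/2$, we obtain
\begin{equation}\label{eq:mean}
\hE_y[X]\ge\tfrac12S\,\bE_y\big|\tau\cap[1,n/2]\big|,\qquad 1\le y\le n .
\end{equation}
For the second moment we have
\[
\hE_y[X^2]=\sum_{I,J}\ \sum_{T\subset I\cap J}v[I]\,v[J]\,\gs^{2|(I\cup J)\setminus T|}\mu_3^{|T|}\,\bP_y(H\subset\tau),\qquad H:=(I\triangle J)\cup T .
\]
The terms with $H=\emptyset$ add up to $\bbE[X^2]$. In the other terms $\bP_y(H\subset\tau)=u(\min H-y)u[H]$. Each point of $I\cup J$ lies in two of the sets $I,J,H$ (a {\sl double} point) or in all three (a {\sl triple} point). Summing first over translations, we get
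\begin{equation}\label{eq:second}
\hE_y[X^2]\le nS+U(n)\Sigma,\qquad
\Sigma:=\sum u[I]\,u[J]\,u[H]\,\gs^{2\#\text{double}}\,|\mu_3|^{\#\text{triple}} .
\end{equation}
The last sum is over triples of nonempty sets, up to a common translation, whose union has diameter less than $n$ and consists of at most $2q$ points, all double or triple. Set $\Theta:=1+\Sigma/(U(n)S^2)$.

\begin{proposition}\label{th:crit}
There is $C_0\ge1$, depending only on $K$, such that if \eqref{eq:fit} holds and $N$ is a multiple of $n$ with
\begin{equation}\label{eq:crit}
S\,d(N)\ge C_0\qquad\text{and}\qquad U(N)\ge C_0\,\Theta\,U(n),
\end{equation}
then $h_c(\gb)\ge1/(80U(2N))$.
\end{proposition}

\begin{proof}
For $i=0,\ldots,4N/n-2$ consider the cell $(in/2,in/2+n]$. Let $X_i:=X\circ\theta^{in/2}$, and let $\cN_i$ be the number of points of $\tau$ in the first half of the cell. Cells whose indices have the same parity are disjoint. So $Y:=\sum_iX_i$ satisfies $\bbE[Y^2]\le8NS$.

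Now work under $\hP_x$ with $x\le N$, and go through the cells of one parity from left to right. Condition on the charges to the left of cell $i$, and on $\tau$ up to its first point larger than $in/2$. By \eqref{eq:mean}, the conditional mean of $X_i-S\cN_i/2$ is nonnegative. By \eqref{eq:second}, its conditional second moment is at most
\[
2nS+2\Theta S^2U(n)^2\,\ind_{\{\text{cell $i$ is visited}\}} .
\]
The mean number of visited cells of the given parity is at most $2U(3N)/U(n)$. Indeed, each visit produces on average at least $U(n)$ points in that cell and the next one. Subtracting the conditional means leaves a martingale for each parity. Therefore
\[
Y\ge\tfrac12S\,\big|\tau\cap[x,x+N/2]\big|+R,\qquad
\hE_x[R^2]\le C\big(NS+\Theta S^2U(n)U(N)\big).
\]
Also $\bP(\tau_j>N/2)\le j\,m(N/2)/(N/2)\le Cj/U(N)$. So we can fix $\gep>0$, depending only on $K$, such that $|\tau\cap[x,x+N/2]|\ge\gep U(N)$ with probability at least $1-\gep_0/2$.

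Let $\cA:=\{Y\ge\gep SU(N)/4\}$. By Chebyshev's inequality, both $\bbP(\cA)$ and $\hP_x(\cA^c)-\gep_0/2$ are at most
\[
C\gep^{-2}\Big(\frac1{S\,d(N)}+\frac{\Theta\,U(n)}{U(N)}\Big).
\]
If $C_0$ is large, Proposition~\ref{th:cg} applies.
\end{proof}

The next lemma bounds $\Sigma$. Part (ii) is needed only for Theorem~\ref{th:term}.

\begin{lemma}\label{th:q}
\begin{itemize}
\item[(i)] There is a constant $A_0\ge1$ such that the following holds. If $\gb\le1$, $s\in(0,\gs^2]$ and
\begin{equation}\label{eq:s}
1/s\ge\chi(y)+A_0\,d(y)\qquad\text{for all }y\in[1,2n],
\end{equation}
then $\Sigma\le C(\gs^2/s)^{3q}\,U(n)/d(n)^2$.
\item[(ii)] If $\chi<\infty$ and $\gb\le\gb_0$, then $\Sigma\le C^qU(n)$, where $C$ depends also on $\gb_0$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:main}}
Let $\ell:=\lceil N_\gb\rceil$, which diverges as $\gb\searrow0$, and $\rho:=\gs^2d(\ell)$. By \eqref{eq:Nb} and Cauchy--Schwarz, $1\ge e^{-4}\gs^2(U(\ell)-1)^2/\ell$ for small $\gb$, so $\rho\le C$. Choose
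\[
v(j):=u(j)e^{-2j/N_\gb},\qquad q:=\big\lceil 2C_0/(c_H\rho)\big\rceil .
\]
Then $\vartheta=1$, $S=q\gs^2$ and $q\rho\le C$. By \eqref{eq:cH}, for every fixed $\gl\ge1$,
\begin{equation}\label{eq:snr}
S\,d(\gl\ell)\ge C_0\qquad\text{for small }\gb .
\end{equation}
By \eqref{eq:l2}, the left-hand side of \eqref{eq:fit} is at most $Cq\gs^2U(\ell)^2=Cq\rho\ell$. So \eqref{eq:fit} holds with $n:=\Lambda_1\ell$, where $\Lambda_1$ is a large even integer independent of $\gb$.

Take $\Lambda$ from \eqref{eq:incr} with $A=A_0$, and set $1/s:=\max(\gs^{-2},\chi(2\Lambda n))$. By \eqref{eq:incr}, the inequality in \eqref{eq:s} holds for $y_0\le y\le2n$, where $y_0$ is a constant. For small $\gb$ it also holds for $y\le y_0$, since $1/s\to\infty$. Moreover \eqref{eq:Nb} and \eqref{eq:l2} give
\[
\gs^2\chi(2\Lambda n)\le1+\frac{2\gs^2}{N_\gb}\sum_{j\le2\Lambda n}j\,u(j)^2\le1+C\rho .
\]
Hence $(\gs^2/s)^{3q}\le e^{Cq\rho}\le C$. Lemma~\ref{th:q}(i) and \eqref{eq:snr} now give $\Theta\le1+C(S\,d(n))^{-2}\le C$.

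By \eqref{eq:grow}, the second condition in \eqref{eq:crit} holds for $N:=\Lambda_2n$, where $\Lambda_2$ is a large integer independent of $\gb$. The first one holds for small $\gb$ by \eqref{eq:snr}. Thus $h_c(\gb)\ge c/U(N_\gb)$, and we conclude by \eqref{eq:Nb}.
\qed

\section{Renewal estimates (proof of Lemma~\ref{th:ren})}\label{sec:ren}

\noindent{\it Step 1: growth of $U$ and $\chi$.}
Choose $\gl>1$ with $\sqrt{c_H\gl}>\gl^{2/5}$. By \eqref{eq:cH}, $U(\gl x)\ge\gl^{2/5}U(x)$ for large $x$. Iterating gives \eqref{eq:grow}.

Now choose $\gl$ such that $U(\gl x)\ge2U(x)$ for all $x\ge1$. By Cauchy--Schwarz, $\chi(\gl x)-\chi(x)\ge d(x)/\gl$. Sum this over $x=y,\gl y,\ldots,\gl^{r-1}y$ and use \eqref{eq:cH}. For large $y$ we get $\chi(\gl^ry)-\chi(y)\ge rc_Hd(y)/(2\gl)$, which proves \eqref{eq:incr}.

\medskip
\noindent{\it Step 2: the generating function.}
Let $\phi(z):=\bE[z^{\tau_1}]$. We claim that for $x\ge1$, $|t|\le\pi$ and $z=e^{-1/x+it}$,
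\begin{equation}\label{eq:phi}
|1-\phi(z)|\ge c/U(x\wedge|t|^{-1}).
\end{equation}
Taking the real part gives $|1-\phi(z)|\ge\bE[1-e^{-\tau_1/x}]\ge c/U(x)$. The same expectation bounds $|\phi(z)-\phi(e^{it})|$, so $w:=|1-\phi(e^{it})|\le2|1-\phi(z)|$. It remains to show that $w\ge c/U(1/|t|)$. By aperiodicity and symmetry we may assume that $t$ is small and positive.

Let $y:=1/t$ and $p:=m(y)/y$, so that $\bP(\tau_1>y)\le p$. By \eqref{eq:Er} and \eqref{eq:grow} there is $\gep\in(0,1)$ such that $m(\gep y)\ge2\gep m(y)$ for large $y$. On the other hand $m(\gep y)\le\bE[\tau_1;\tau_1\le y]+\gep m(y)$. Hence $\bE[\tau_1;\tau_1\le y]\ge\gep m(y)$. Now use Cauchy--Schwarz on the event $\{\tau_1>y\}$, together with $\sin^2\le2(1-\cos)$:
\[
w\ge\bE[\sin(t\tau_1)]\ge\tfrac12\gep p-\sqrt{2pw}.
\]
This forces $w\ge cp\ge c/U(y)$, and \eqref{eq:phi} follows.

\medskip
\noindent{\it Step 3: the $\ell^3$ bound.}
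The sequence $j\,u(j)e^{-j/x}$ has Fourier series $z\phi'(z)(1-\phi(z))^{-2}$, and $|z\phi'(z)|\le m(x)$. By the Hausdorff--Young inequality, \eqref{eq:phi} and \eqref{eq:grow}, its $\ell^3$ norm is at most
\[
C\,m(x)\Big(\int_0^\pi U(x)^3\big(1\wedge(xt)^{-6/5}\big)\,dt\Big)^{2/3}\le C\,m(x)U(x)^2x^{-2/3}\le C\,U(x)x^{1/3}.
\]
This proves \eqref{eq:l3}. H\"older's inequality then gives $\sum_{2^i\le j<2^{i+1}}j\,u(j)^2\le CU(2^i)^2$. To get \eqref{eq:l2}, multiply by $e^{-2^i/x}$ and sum over $i$, using \eqref{eq:grow} when $2^i\le x$ and $U(\gl x)\le2\gl U(x)$ otherwise.
\qed

\section{The many-body estimates (proof of Lemma~\ref{th:q})}\label{sec:q}

We begin with (ii). List the points of $I\cup J$ in increasing order, put the first one at $0$, and fix the sets to which each point belongs. There are at most $C^q$ such patterns, and the factors $\gs^2$ and $|\mu_3|$ contribute at most $C^q$. Sum over the positions from right to left. The first point belongs to at least two of the sets. So every later point is tied to earlier ones by at least two factors $u$, except for at most one point, which is tied by a single factor. The sum over this exceptional point is at most $U(n)$. Each other sum is at most $\chi$, by Cauchy--Schwarz and $u\le1$. This proves (ii).

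For (i) we use the decomposition into runs from the third moment analysis of Caravenna, Sun and Zygouras \cite{CSZ}.

\medskip
\noindent{\it Step 1: reduction to an operator.}
Let $\bar u:=u\ind_{[1,n]}$ and $t:=(s/\gs^2)^{3/2}|\mu_3|$. Since $\gb\le1$, we have $t\le Cs^{3/2}$. Define $\Sigma'$ like $\Sigma$, but with weight $s$ for double points, weight $t$ for triple points, and no bound on the number of points. Then $\Sigma\le(\gs^2/s)^{3q}\Sigma'$.

A {\sl run} is a maximal sequence of consecutive double points that belong to the same two sets. The total weight of the runs of a given type and of diameter $y$ is $G(y):=\sum_{r\ge1}s^r(\bar u^2)^{*(r-1)}(y)$. By \eqref{eq:s},
\begin{equation}\label{eq:G}
s\le\bar G(y):=\sum_{0\le j\le y}G(j)\le\frac1{1/s-\chi(y)}\le\frac1{A_0\,d(y)},\qquad1\le y\le2n .
\end{equation}
A configuration is a succession of runs and triple points. Apart from the factors $t$, its weight is made up as follows.
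\begin{itemize}
\item A gap of length $x$ has weight $\bar u(x)$ between two runs, $\bar u(x)^2$ between a run and a triple point, and $\bar u(x)^3$ between two triple points.
\item If a run has two neighbours, the set missing from the run is present in both of them. So a run between gaps $x$ and $x'$ has total weight at most $\Gamma(x+x')$, where $\Gamma(x):=\sum_{y\ge0}G(y)\bar u(x+y)$.
\item A run at either end of the configuration has total weight at most $\bar G(n)$.
\end{itemize}
On $\ell^2(\N)$ introduce the kernel and the vectors
\[
Q(x,x'):=\sqrt{\bar u(x)}\,\Gamma(x+x')\sqrt{\bar u(x')},\qquad
\mathbf e:=\bar G(n)\sqrt{\bar u},\qquad \mathbf f:=\bar u^{3/2}.
\]
Cut the configuration at its triple points, and consider a piece with $j$ runs of given types. Between two triple points its weight is at most $\langle\mathbf f,Q^j\mathbf f\rangle$. Between an end and a triple point it is at most $\langle\mathbf e,Q^{j-1}\mathbf f\rangle$, or $1$ if $j=0$. If there is no triple point then $j\ge2$, since the three sets are nonempty, and the weight is at most $\langle\mathbf e,Q^{j-2}\mathbf e\rangle$. For $j\ge1$ there are $3\cdot2^{j-1}$ choices of types. Suppose that
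\begin{equation}\label{eq:small}
\|Q\|\le1/4\qquad\text{and}\qquad t\|\mathbf f\|^2\le1/6 .
\end{equation}
Summing the geometric series then gives
\[
\Sigma'\le12\|\mathbf e\|^2+t\big(1+6\|\mathbf e\|\|\mathbf f\|\big)^2\sum_{i\ge0}\big(3t\|\mathbf f\|^2\big)^i\le36\|\mathbf e\|^2+4t .
\]
By \eqref{eq:G}, $\|\mathbf e\|^2\le U(n)/d(n)^2$ and $t\le Cd(n)^{-3/2}\le CU(n)/d(n)^2$. So it is enough to prove \eqref{eq:small} for $A_0$ large.

\medskip
\noindent{\it Step 2: proof of \eqref{eq:small}.}
In this step $C$ does not depend on $A_0$. By \eqref{eq:l3} and \eqref{eq:G},
\[
t\|\mathbf f\|^2\le C\sum_{l\ge0:\,2^l\le n}\big(s\,d(2^l)\big)^{3/2}2^{-l/2}\le CA_0^{-3/2}.
\]
Let $2^j\le n$. In the definition of $\Gamma$, split the sum into $y\le2^j$ and the ranges $2^{l-1}<y\le2^l$ with $l>j$. Minkowski's inequality, \eqref{eq:l3}, \eqref{eq:G} and \eqref{eq:grow} give
\[
\big\|\Gamma\ind_{[2^j,2^{j+2}]}\big\|_3\le C\sum_{l\ge j:\,2^l\le2n}\bar G(2^l)\frac{U(2^l)}{2^{2l/3}}
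\le\frac C{A_0}\sum_{l\ge j}\frac{2^{l/3}}{U(2^l)}\le\frac C{A_0}\,\frac{2^{j/3}}{U(2^j)} .
\]
Let $Q_{ij}$ be the restriction of $Q$ to $[2^i,2^{i+1})\times[2^j,2^{j+1})$. For $i\le j$ we bound its Hilbert--Schmidt norm by applying H\"older's inequality in $x'$:
\[
\|Q_{ij}\|_{\rm HS}^2\le U(2^{i+1})\,\big\|u\ind_{[2^j,2^{j+1})}\big\|_3\,\big\|\Gamma\ind_{[2^j,2^{j+2}]}\big\|_3^2
\le\frac C{A_0^2}\frac{U(2^i)}{U(2^j)}\le\frac C{A_0^2}\,2^{-2(j-i)/5}.
\]
Since $Q$ is symmetric, $\|Q\|\le CA_0^{-1}\sum_{r\in\mathbb Z}2^{-|r|/5}$. This proves \eqref{eq:small} for large $A_0$.
\qed

\section{General upper bounds (proof of Proposition~\ref{th:upper})}\label{sec:up}

Here $K$ is arbitrary. For $p>0$ let $\|Z\|_p:=\bbE[Z^p]^{1/p}$ and $\tf_p(\gb,h):=\limsup_NN^{-1}\log\|Z^h_N\|_p$.

\begin{lemma}\label{th:holder}
Let $0<\gamma<1<p\le2$ and $s_p:=2^{2-p}\bbE|\eta_1|^p$. Suppose that $h_0\ge0$ satisfies
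\begin{equation}\label{eq:pcond}
s_p\sum_{n\ge1}u(n)^pe^{-pn\tf(h_0)}\le1 .
\end{equation}
Then $\tf_p(\gb,0)\le\tf(h_0)$, and $\tf_\gamma(\gb,h)>0$ for every $h>\frac{p-\gamma}{\gamma(p-1)}h_0$.
\end{lemma}

\begin{proof}
The variables $z_N:=Z^0_N/\xi_N$ satisfy $z_N=u(N)+\sum_{0<j<N}z_j\eta_ju(N-j)$, and the terms of the sum are martingale differences. The function $\psi(x):=\operatorname{sgn}(x)|x|^{p-1}$ is $(p-1)$-H\"older with constant $2^{2-p}$. Hence $|x+y|^p\le|x|^p+p\psi(x)y+2^{2-p}|y|^p$. This yields the inequality of von Bahr--Esseen type
\[
\bbE[z_N^p]\le u(N)^p+s_p\sum_{0<j<N}\bbE[z_j^p]\,u(N-j)^p .
\]
By induction $s_p\bbE[z_N^p]\le e^{pN\tf(h_0)}$, which proves the first claim.

Let $t:=\gamma(p-1)/(p-\gamma)$, so that $t/\gamma+(1-t)/p=1$. Two applications of H\"older's inequality give $\bbE Z_N^{th}\le\|Z^h_N\|_\gamma^t\|Z^0_N\|_p^{1-t}$. So $t\,\tf_\gamma(\gb,h)\ge\tf(th)-(1-t)\tf(h_0)$, and this is positive when $th>h_0$.
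\end{proof}

The next lemma is a rare stretch argument in the spirit of \cite{GT,AZ2}.

\begin{lemma}\label{th:rare}
If $\gamma\in(0,1)$, $\sum_nK(n)^\gamma=\infty$ and $\tf_\gamma(\gb,h)>0$, then $\tf(\gb,h)>0$.
\end{lemma}

\begin{proof}
There are $N$ and $x>1$ with $\bbP(Z_N\ge x)>x^{-\gamma}$. Otherwise we would have $\bbE[Z_N^\gamma]\le1+\log T+T^{\gamma-1}\bbE Z_N$ for all $T>1$, and taking $T$ exponentially large would give $\bbE[Z_N^\gamma]=O(N)$. Fix $0<\gamma_1<\gamma_2<\gamma_3<\gamma$ with $\bbP(Z_N\ge x)\ge x^{-\gamma_1}$.

For infinitely many $M$, the $M$-th largest value of $K$ is at least $M^{-1/\gamma_3}$. For such an $M$ let $r:=\lfloor\log M/(\gamma_2\log x)\rfloor$. Pick $M'\ge M/(rN+1)$ points $y_1<\dots<y_{M'}$, with gaps larger than $rN$, such that $K(y_j)\ge M^{-1/\gamma_3}$. The variables $Z_{rN}\circ\theta^{y_j}$ are independent. By supermultiplicativity each is at least $x^r$ with probability at least $M^{-\gamma_1/\gamma_2}$.

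Let $J$ be the first $j<M'$ for which this happens, and $J:=M'$ if there is none. Then $\bbP(J=M')\to0$. Consider
\[
\Phi:=K(y_J)\,e^h\xi_{y_J}\,Z_{rN}\circ\theta^{y_J}.
\]
The index $J$ is independent of the variables $\xi_{y_j}$ and of $Z_{rN}\circ\theta^{y_{M'}}$. Also $\bbE\log Z_{rN}\ge r\,\bbE\log Z_N$. Hence $\bbE\log\Phi\ge(1/\gamma_2-1/\gamma_3-o(1))\log M$, which is positive for large $M$.

Now $\Phi\le Z_{y_J+rN}$, and $y_J+rN$ is a bounded stopping time for $\go$. Repeating the construction from that point produces IID copies of $\Phi$. The law of large numbers gives $\tf(\gb,h)>0$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{th:upper}.}
Condition \eqref{eq:pcond} holds with $p=2$ and $h_0=\gD(\gb)$, so (i) follows from the two lemmas.

For (ii) we use a Gaussian convexity argument, see \cite{Ch}, and \cite{LX} for its use in polymer models. Let $B$ be a Brownian motion in $\mathbb R^N$. The Bou\'e--Dupuis formula \cite[Theorem 9]{Le} states that, for $f$ measurable and bounded below,
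\[
\log\bbE e^{f(B_1)}=\sup_a\bbE\Big[f\Big(B_1+\int_0^1a_t\,dt\Big)-\frac12\int_0^1|a_t|^2dt\Big],
\]
where $a$ ranges over adapted drifts. The function $f(\go,h):=(\log Z^h_N)\vee(-M)$ is jointly convex, so $2f(B_1+\int a,h/2)\le f(B_1,h)+f(B_1+2\int a,0)$. Apply the formula to $f(\cdot,h/2)$, and to $2f(\cdot,0)$ with the drift $2a$, and let $M\to\infty$. The result is
\[
2\log\bbE Z_N^{h/2}\le\bbE\log Z_N^h+\log\|Z_N^0\|_2 .
\]
By Lemma~\ref{th:holder}, $\tf(\gb,h)\ge2\tf(h/2)-\tf(\gD(\gb))$, and (ii) follows.

For (iii) we prove a version of Borell's reverse hypercontractivity \cite{Bor}. Let $\gamma:=\gep/2$, and use primes for quantities at $\gb':=(1+\gep)\gb$. For $t\in[0,1]$, Taylor's formula gives
\[
\bbE\log(1+t\eta_1)\ge-\frac{t^2}2\bbE\Big[\frac{\eta_1^2}{(1\wedge\xi_1)^2}\Big],\qquad
\log\|1+t\eta_1'\|_\gamma\le-\frac{(1-\gamma)t^2}2\bbE\Big[\frac{(\eta_1')^2}{(1\vee\xi_1')^2}\Big].
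\]
The expectations on the right are asymptotic to $\gb^2$ and $(\gb')^2$, and $(1-\gamma)(1+\gep)^2>1$. So, for small $\gb$,
\begin{equation}\label{eq:rev}
\bbE\log P(\xi)\ge\log\|P(\xi')\|_\gamma
\end{equation}
for every nonzero affine function $P$ of one variable with nonnegative coefficients.

The inequality extends by induction to multi-affine $P$ with nonnegative coefficients in $N$ variables. Write $\bbE_N$ for the average over $\xi_N$ and $\bbE'$ for the average over $\xi'_{<N}$. The induction hypothesis and the convexity of $f\mapsto\log\bbE'e^f$ give
\[
\gamma\,\bbE\log P(\xi)\ge\bbE_N\log\bbE'\big[P(\xi'_{<N},\xi_N)^\gamma\big]\ge\log\bbE'\exp\big(\gamma\,\bbE_N\log P(\xi'_{<N},\xi_N)\big),
\]
and the case of one variable completes the step. Applying \eqref{eq:rev} to $Z_N$ gives $\tf(\gb,h)\ge\tf_\gamma(\gb',h)$. Lemma~\ref{th:holder} now proves (iii).
\qed

\section{The shift near a positive threshold (proof of Theorem~\ref{th:term})}\label{sec:term}

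Condition \eqref{eq:H} holds and $\sum_nK(n)^{1/2}=\infty$. So $h_c\le3\gD$, and in particular $h_c(\gb)=0$ for $\gb\le\gb_2$. Strict convexity of $\gb\mapsto\log\bbE e^{\gb\go_1}$ shows that $\gs_\gb^2$ has a positive derivative, whence $\gd\asymp\gb-\gb_2$.

Doney's theorem \cite[Theorem B]{Do} gives $u(n)\sim1/(2\pi\sqrt nL(n))$. Hence, as $x\to\infty$, we have $d(x)\asymp(\log x)^{-2b}$ and
\begin{equation}\label{eq:tail}
\chi-\chi(x)\sim\sum_{n\ge1}u(n)^2(1-e^{-2n/x})\sim\frac\chi\kappa(\log x)^{1-2b}.
\end{equation}
At $x=N_\gb$ the sum equals $\chi\gd/(1+\gd)$. So $\log N_\gb\sim(\kappa\gd)^{-1/(2b-1)}$. This gives the asymptotics of $\log\gD(\gb)$ and the upper bound in (i).

\medskip
\noindent{\it The lower bounds.}
Fix $\gep\in(0,1/2)$ and $A>0$. We apply Proposition~\ref{th:crit} with
\[
\ell:=\big\lceil\exp\big(((1-2\gep)\kappa\gd)^{-1/(2b-1)}\big)\big\rceil,\quad v:=u\ind_{[1,\ell]},\quad
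q:=\lceil A\gd^{-1}\log(1/\gd)\rceil,\quad n:=4q\ell .
\]
Condition \eqref{eq:fit} holds. By \eqref{eq:tail}, $\vartheta=1+(2\gep+o(1))\gd$, so $S\ge\gs^2\vartheta^{q-1}\ge c\,\gd^{-\gep A}$ for small $\gd$. Lemma~\ref{th:q}(ii) gives $\Theta\le C^q$. By \eqref{eq:grow}, the second condition in \eqref{eq:crit} holds for $N:=C_1^qn$, with $C_1$ a large fixed integer.

For small $\gd$ we have $\log N\le\gd^{-r}$, where $r:=2+1/(2b-1)$. Thus $d(N)\ge c\,\gd^{2br}$, and the first condition in \eqref{eq:crit} holds if $A:=(2br+1)/\gep$. Since $U(2N)\le C\sqrt N$, we obtain
\[
\log(1/h_c(\gb))\le\tfrac12\big((1-2\gep)\kappa\gd\big)^{-1/(2b-1)}+C\gep^{-1}\gd^{-1}\log(1/\gd).
\]
The first term dominates if $b<1$, and the second one if $b\ge1$. This proves (i) and (ii).

\medskip
\noindent{\it The upper bound in (iii).}
Let $g>0$ be the difference between the two sides of \eqref{eq:E}. Set $r:=2\gd/g$ and $p:=2-r$, and define $x$ by $x^r=\gd^{1-b}$. Thus $\log x\asymp\gd^{-1}\log(1/\gd)$. We have
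\[
\sum_{n\ge1}u(n)^pe^{-pn/x}\le\chi+\sum_{n\ge1}u(n)^2\big(u(n)^{-r}-1\big)e^{-n/x}.
\]
Note that $u(n)\ge c/n$. For $n\le e^{1/r}$ this gives $u(n)^{-r}-1\le Cr\log(1/u(n))$. By dominated convergence, these terms contribute at most $r\sum_nu(n)^2\log(1/u(n))+o(r)$. For the other terms we use $u(n)^{-r}e^{-n/x}\le Cx^r$. By \eqref{eq:tail} they contribute at most $Cx^rr^{2b-1}$, which is $o(r)$ because $b>1$. Moreover
\[
s_p=\gs^2\big(1+r\log2-r\gs^{-2}\bbE[\eta_1^2\log|\eta_1|]+o(r)\big).
\]
Define $h_0$ by $\tf(h_0)=1/x$. The left-hand side of \eqref{eq:pcond} is then at most $(1+\gd)(1-gr+o(r))$, which is less than $1$ for small $\gd$. Lemmas~\ref{th:holder} and \ref{th:rare} with $\gamma=1/2$, and \eqref{eq:pure}, give $h_c(\gb)\le4h_0\le x^{-1/3}$.
\qed

\section{Laws with no regularity (proof of Theorem~\ref{th:gen})}\label{sec:gen}

\subsection{Amplifying a rare event}
We now measure length by the number of contacts. Set
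\[
W_k(n):=\bE\Big[\prod_{i=1}^k\xi_{\tau_i};\ \tau_k=n\Big],\qquad W_k:=\sum_nW_k(n).
\]
The following lemma adapts an argument of Junk and Lacoin \cite{JL} for directed polymers.

\begin{lemma}\label{th:amp}
Assume $\bE[\tau_1^a]<\infty$ with $a\in(0,1]$. There are $C_1$ and $k_0$, depending only on $K$ and $a$, such that the following holds for $k\ge k_0$. If an event $\cA$ and an integer $\ell\ge1$ satisfy
\[
\bbP(\cA)\le k^{-C_1}\qquad\text{and}\qquad\bbE[W_\ell\ind_\cA]\ge C_1\ell(\log k)/k,
\]
then $h_c(\gb)\ge1/k$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(1/(1+a),1)$. Since $\bE[\tau_k^a]\le Ck$, H\"older's inequality gives $\sum_n\bP(\tau_k=n)^\gamma\le Ck$. Let $s:=6/(1-\gamma)$, $x:=k^{(s+2)/a}$ and $t:=xk^s$. For large $k$ we have $\bP(\tau_k>x)\le k^{-s}$. Choose $C_1\ge2s+2$ such that $xtk^{-C_1}\le1/k$. The hypothesis forces $\ell\le k$, and
\[
\pi:=\sum_n\bbE[W_\ell(n);W_\ell(n)\ge t]\ge\bbE[W_\ell\ind_\cA]-xt\,\bbP(\cA)-k^{-s}\ge2s\ell(\log k)/k .
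\]

Let $\mathcal B$ be the event that $W_\ell\circ\theta^y\ge t$ for some integer $y\in[0,x]$. Markov's inequality gives $\bbP(\mathcal B)\le2k^{-s}$. The measure $W_k\,d\bbP$ is obtained by drawing $\tau$ and tilting the charges at $\tau_1,\ldots,\tau_k$. In this construction the variables $W_\ell(\tau_{(i+1)\ell}-\tau_{i\ell})\circ\theta^{\tau_{i\ell}}$, for $0\le i<\lfloor k/\ell\rfloor$, are independent. Each is at least $t$ with probability $\pi$. Hence
\[
\bbE[W_k\ind_{\mathcal B^c}]\le\bP(\tau_k>x)+(1-\pi)^{\lfloor k/\ell\rfloor}\le2k^{-s}.
\]
Cauchy--Schwarz on $\mathcal B$ and on $\mathcal B^c$ gives $\bbE\sqrt{W_k}\le3k^{-s/2}$.

Let $\gamma':=(1+\gamma)/2$ and $A_j:=\sum_n\bbE[W_j(n)^{\gamma'}]$, which is finite by Jensen's inequality. By H\"older's inequality, for large $k$,
\[
A_k\le\big(\bbE\sqrt{W_k}\big)^{1-\gamma}\sum_n\bP(\tau_k=n)^\gamma\le1/e .
\]
Decomposing on $\tau_i$ shows that $A_{i+j}\le A_iA_j$. So for $h=1/k$ we have $\sum_N\bbE[Z_N^{\gamma'}]\le\sum_je^{\gamma'hj}A_j<\infty$, and $\tf(\gb,h)\le0$.
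\end{proof}

\subsection{The lower bound}
Let $h:=\gD(\gep\gb)$, $v(n):=u(n)e^{-n\tf(h)}$ and $D:=\sum_{n\ge1}v(n)^2=\gs_{\gep\gb}^{-2}$. We use the centered variables $\zeta_n:=(\tanh\go_n-\bbE\tanh\go_1)/2$, which are bounded by $1$. Their tilted mean $\mu:=\bbE[\xi_1\zeta_1]$ is at least $c\gb$ for small $\gb$. So $\vartheta:=\mu^2D\ge c\gep^{-2}$, and we take $\gep$ small enough that $\vartheta\ge32$. For $q\in\N$ set
\[
Y:=\sum_{I\subset\N,\ |I|=q}v[I\cup\{0\}]\prod_{i\in I}\zeta_i,\qquad\cA:=\{Y\ge(\mu D)^q/2\}.
\]

Bonami's inequality \cite{Bon} states that $\|P\|_r\le(r-1)^{q/2}\|P\|_2$ for $r\ge2$, when $P$ is a polynomial of degree $q$ in independent fair signs. The $\zeta_n$ are conditional expectations of such signs: given $\go$, draw the signs independently with means $\zeta_n$. By Jensen's inequality $\|Y\|_r\le(rD)^{q/2}$. Markov's inequality with $r=\vartheta/16$ gives
\begin{equation}\label{eq:false}
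\bbP(\cA)\le2^{-q\vartheta/16}.
\end{equation}

Stop $\tau$ at an independent exponential time of rate $\tf(h)$. Let $\hP$ be the law obtained by tilting the charges at the points reached before that time. A set $I$ consists of such points with probability $v[I\cup\{0\}]$. Thus $\hE Y=(\mu D)^q$ and
\[
\hE[Y^2]\le\sum_{I,J}v[I\cup\{0\}]\,v[J\cup\{0\}]\,v[(I\triangle J)\cup\{0\}]\,\mu^{|I\triangle J|}.
\]
If $|I\cap J|=j$, there are $2q-j$ points and at most $3^{2q-j}$ patterns. Each point is tied to earlier points, or to $0$, by two factors $v$. Summing from right to left with Cauchy--Schwarz bounds each pattern by $\mu^{2q-2j}D^{2q-j}\le(\mu D)^{2q}$. So $\hE[Y^2]\le2\cdot9^q(\mu D)^{2q}$, and the Paley--Zygmund inequality gives $\hP(\cA)\ge9^{-q-1}$.

Given $k$, take $q:=\lceil16C_1(\log_2k)/\vartheta\rceil$. Then $\bbP(\cA)\le k^{-C_1}$ by \eqref{eq:false}, and $\hP(\cA)\ge k^{-C_2\gep^2}/81$ for a constant $C_2$. The number of tilted points is at least $j$ with probability $e^{-hj}$. Given $\tau_1,\ldots,\tau_\ell$, it equals $\ell$ with probability at most $h$. Therefore
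\[
\hP(\cA)\le\frac2k+h\sum_{1\le\ell\le h^{-1}\log k}\bbE[W_\ell\ind_\cA].
\]
It follows that Lemma~\ref{th:amp} applies to one of these $\ell$ as soon as $k$ is large and
\[
hk^{1-C_2\gep^2}\ge162\,C_1(\log k)^3 .
\]
Suppose that $C_2\gep^2\le1/2$ and take $k:=\lceil h^{-1-4C_2\gep^2}\rceil$. The left-hand side is at least $h^{-C_2\gep^2}$, and $h\to0$ as $\gb\searrow0$. Hence $h_c(\gb)\ge1/k\ge h^{1+5C_2\gep^2}$ for small $\gb$. This proves (i).

\subsection{An example attaining the bound}
Let $V_j$ be the uniform law on $\{1,\ldots,n_j^5\}$, where $n_0=1$ and $n_{j+1}\ge2n_j^3$. Let $K$ be proportional to $\sum_jV_j/n_j$. The normalizing constant lies in $[1,2]$, the law $K$ is non-increasing, and $\bE[\tau_1^a]<\infty$ for $a<1/5$.

We choose $n=n_j$ recursively. Let $K_0$ and $K'$ be the normalized sums over $i<j$ and over $i\le j$. Let $\mu$ be the mean of $K_0$, and write $\bP^0$ and $u_0$ for the law and the renewal function of the $K_0$-renewal. Then
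\[
K'=(1-p)K_0+pV_j,\qquad\tfrac1{2n}\le p\le\tfrac1n,\qquad K\ge(1-\tfrac2n)K_0,\qquad K\ge(1-n^{-3})K' .
\]
The estimates below hold when $n$ is large in terms of $j$ and $K_0$. They are uniform in $\gep\in[1/j,1]$ and in the later terms of the sequence.

\medskip
\noindent{\it Step 1: the prediction.}
The bound $K\ge(1-2/n)K_0$ gives $\tf(1/n)\le2/(n\mu)$ and $m(n\mu)\le3\mu$. So $U(n\mu)\ge n/3$, and by Cauchy--Schwarz
\[
D(1/n)\ge e^{-4}(n/3-1)^2/(n\mu)\ge c_0n/\mu,\qquad c_0:=10^{-3}.
\]
Define $\gb$ by $\gs_{\gep\gb}^2=\mu/(c_0n)$. Then $\gD(\gep\gb)\ge1/n$ and $\gs_\gb^2\le2\mu/(c_0\gep^2n)$. Taking $n$ large also ensures that $\gb\le1/j$ and $\chi\ge j$.

\medskip
\noindent{\it Step 2: one stretch of short steps.}
Let $c_1:=c_0/200$, $T:=c_1\gep^2\log n$, $k:=\lfloor T/p\rfloor$ and $h:=8pe^{-T}$. Set
\[
R_x:=\sum_{l=0}^kp(1-p)^le^{h(l+1)}\,\bE^0\Big[\prod_{i=0}^l\xi_{x+\tau_i}\Big].
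\]
Then $\bbE R_x\ge1-e^{-T}+h/(2p)=1+3e^{-T}$. Since $h(k+1)\le1$,
\[
\bbE[R_x^2]\le e^2\max_{|H|\le k+1}\ \sum_{I\subset H}\gs^{2|I|}\,\bP^0(I\subset\tau).
\]
Cut $H$ into consecutive groups of $\lfloor\mu/(8\gs^2)\rfloor$ points, the last one possibly smaller. There are at most $1+0.48\log n$ groups. Since $u_0(y)\to1/\mu$, each group $H'$ satisfies $\gs^2\sum_{y\in H'}u_0(y-z)\le1/2$ for every $z$. Summing from the last group to the first, each group contributes a factor at most $2$. Hence $\bbE[R_x^2]\le2e^2n^{1/3}$.

\medskip
\noindent{\it Step 3: averaging over the long steps.}
The variable $R_x$ depends only on the charges in $[x,x+w]$, where $w:=\lfloor n^{1.1}\rfloor$. So $\Xi:=n^{-3}\sum_{x=1}^{n^3-w}R_x$ has mean at least $1+2e^{-T}$ and variance at most $1/n$. Also $\Xi\ge n^{-3}p\,\xi_1$. By Chebyshev's inequality and Cauchy--Schwarz,
\[
\bbE\log\Xi\ge(1-e^{2T}/n)\log(1+e^{-T})-Ce^Tn^{-1/2}\log n>2n^{-2}.
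\]

Cut the line into blocks $((i-1)n^3,in^3]$, and let $\Xi_i$ be the copy of $\Xi$ in block $i$. From any point of block $i$, a $V_j$-step reaches each point of the next $n^2-1$ blocks with probability $n^{-5}$. So the partition functions $Z'_N$ of the $K'$-model satisfy
\[
\sum_{N\le rn^5}Z'_N\ge\sum_{\substack{0=i_0<i_1<\dots<i_r\\ i_l-i_{l-1}<n^2}}\ \prod_{l=1}^r\frac{\Xi_{i_l}}{n^2}.
\]
By Jensen's inequality, the logarithm of the left-hand side has mean at least $r(\log(1-n^{-2})+\bbE\log\Xi)$, a positive multiple of $r$. The positive part of this logarithm, divided by $r$, is uniformly integrable because $\bbE Z'_N\le e^{hN}$. It follows that the $K'$-model has positive free energy at $(\gb,h)$. Since $K\ge(1-n^{-3})K'$,
\[
h_c(\gb)\le h+2n^{-3}\le n^{-1-c_1\gep^2/2}\le\gD(\gep\gb)^{1+c_1\gep^2/2}.
\]
Letting $j\to\infty$ proves (ii).
\qed

\end{document}
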